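\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem*{maintma}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\M}{\mathcal M}

\title{A short proof of the uniformization of cone surfaces\\ by Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Heat equations tend to even out the quantity that they govern. On a closed
surface, the normalized Ricci flow
\begin{equation}\label{E:flow}
\frac{\partial}{\partial t}g=(r-R)\,g
\end{equation}
acts in this way on the scalar curvature $R$, whose average is $r$. It differs
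from the ordinary Ricci flow by a rescaling of the metric and a change of time.
A surface with cone points, however, may carry no metric of constant curvature.
The expected limit is then a soliton, a metric that the flow moves only by
diffeomorphisms.

In 1988 Hamilton \cite{Ham88} began the study of \eqref{E:flow}, and in 1991 Chow
\cite{Cho91} completed the proof of its convergence on smooth surfaces. In the
same year Wu \cite{Wu91} and Chow and Wu \cite{CW91} obtained the teardrop and
football solitons as limits on the bad orbifolds. These works rest on Harnack
inequalities. Other proofs for the smooth sphere were later given by Bartz,
Struwe and Ye \cite{BSY94} using reflections, by Struwe \cite{Str02} using
concentration-compactness, and by Andrews and Bryan \cite{AB10} using the
isoperimetric profile (see also \cite{Ji24}). In all of them the limit is round.

The angle-preserving flow on cone surfaces was constructed by Yin
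\cite{Yin10,Yin13} and by Mazzeo, Rubinstein and Sesum \cite{MRS15}, who also
proved its convergence under Troyanov's existence conditions. In 2013 Ramos
\cite{Ram13} treated all closed surfaces with cone angles at most $\pi$. His
argument goes through Perelman's noncollapsing theorem, a conic Harnack
inequality, $\kappa$-solutions, and compactness theorems for cone surfaces.
Phong, Song, Sturm and Wang \cite{PSSW20} then studied spheres with three or more
cone points of any angles less than $2\pi$, by means of Perelman's
$\mathcal W$-functional, Cheeger--Colding theory and the partial $\mathcal C^0$
estimate.

\medskip
Our purpose is to prove the central result of Ramos' thesis, its Main Theorem 2,
with none of these tools. We write $\beta_i=\frac{\alpha_i}{2\pi}-1$ for a cone
point of angle $\alpha_i$, and $\hat\chi(\M)=\chi(\M)+\sum\beta_i$.

\begin{maintma}
Let $(\M,(p_1,\ldots,p_n),g_0)$ be a closed connected cone surface with all cone
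angles at most $\pi$. The normalized angle-preserving Ricci flow $g(t)$ starting
at $g_0$ exists for all $t\geq0$ and is unique. There are conformal automorphisms
$\Phi_t$, fixing the cone points, such that $\Phi_t^*g(t)$ converges as
$t\to\infty$ to a cone metric $g_\infty$ with the same angles. The limit is
\begin{itemize}
\item a metric of constant nonpositive curvature, if $\hat\chi(\M)\leq0$;
\item a teardrop soliton, if $\M$ is a sphere with one cone point;
\item a football soliton, if $\M$ is a sphere with two cone points of different
angles;
\item a spherical metric, in all other cases with $\hat\chi(\M)>0$.
\end{itemize}
The ratio $\Phi_t^*g(t)/g_\infty$ tends to $1$ uniformly on $\M$, and smoothly
away from the cone points. Unless $\M$ is a sphere with $n\leq2$, one can take
$\Phi_t=\mathrm{id}$.
\end{maintma}

In particular, the convergence is bi-Lipschitz up to the cone points and needs no
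subsequences.

The proof uses one inequality twice. Let $f$ be Hamilton's potential and $\mu$
the area measure. When $r>0$, the measure $\nu=e^f\mu$ satisfies a Poincar\'e
inequality with constant $r$. This first shows that $\int f\,d\nu$ decreases,
which bounds $f$ from above. Once $f$ is bounded above, the same inequality
controls the variance of any function by its Dirichlet integral, so $\nu$ cannot
concentrate at two points. But the curvature is almost nonnegative for large
time, and after a M\"obius normalization such a concentration is the only way for
the metrics to degenerate.

This second use of the inequality, which takes the place of noncollapsing, is the
step that we have not found elsewhere. The other ingredients are adapted from
earlier work. The Poincar\'e inequality is due to Futaki \cite{Fut88} on smooth
Fano manifolds. The functional $\int f\,d\nu$ goes back to Ding and Tian, and its
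monotonicity is in \cite{Pal08,PSSW09}; see \cite{He16}. The upper bound on $f$
follows the easy half of Perelman's estimate of the Ricci potential \cite{ST08}.
M\"obius normalization combined with a concentration analysis appears in
\cite{Str02}. Further sources are given where they are used. We take for granted
standard elliptic and parabolic theory on smooth surfaces \cite{Lie96}, the
uniqueness of the conformal structure of the sphere, and Hersch's lemma, which is
stated in Section \ref{S:compact}. No result on the conic flow or on solitons is
assumed.

In Section \ref{S:flow} we construct the flow. In Section \ref{S:entropy} we
prove the Poincar\'e inequality and bound the potential from above. Section
\ref{S:compact} contains the main estimate. In Section \ref{S:solitons} we
identify the possible limits, and in Section \ref{S:unif} we put the pieces
together.

\section{Cone metrics and the angle-preserving flow}\label{S:flow}

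In this section we fix the notation and obtain the flow as a limit of smooth
ones. Until the last paragraph of Section \ref{S:unif}, $\M$ is oriented, and is
thus a Riemann surface. Let $\Sigma=\{p_1,\ldots,p_n\}$ and
$\M^*=\M\setminus\Sigma$. The hypothesis on the angles reads
$-1<\beta_i\leq-\frac12$.

Fix a smooth conformal metric $\bar g$ of area one, with area element $dA$,
Laplacian $\bar\Delta$ and scalar curvature $\bar R$. On the sphere we take it to
be round. Let $\ell$ solve
$$\bar\Delta\ell=4\pi\sum\beta_i(\delta_{p_i}-1).$$
In a holomorphic coordinate centered at $p_i$, the function $\ell-2\beta_i\ln|z|$
is smooth. Hence $\ell$ is bounded below and $e^\ell\in L^q(dA)$ for some $q>1$.

\begin{defn}
A \emph{cone metric} is a metric $g=e^{u+\ell}\bar g$ with $u$ bounded and smooth
on $\M^*$. An \emph{angle-preserving flow} is a solution of \eqref{E:flow} on
$\M^*$ by cone metrics, such that $u$ is continuous for $t\geq0$, smooth for
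$t>0$, and bounded on bounded time intervals.
\end{defn}

This includes each of the three notions of cone surface in \cite{Ram13}. After
rescaling, \emph{all our metrics have area one}, and $r=4\pi\hat\chi(\M)$. On
$\M^*$,
\begin{equation}\label{E:curv}
R\,e^{u+\ell}=\kappa-\bar\Delta u,\qquad\text{where}\quad
\kappa=\bar R+4\pi\sum\beta_i,\qquad\int\kappa\,dA=r,
\end{equation}
and the flow is $\partial_tu=r-R$.

Isolated singularities of bounded harmonic functions are removable. Together with
the $L^q$ estimate, this gives the following fact.
\begin{itemize}
\item[(E)] If $v$ is bounded and $\bar\Delta v=h$ on $\M^*$, with $h\in L^q(dA)$
and $q>1$, then the equation holds on all of $\M$. The oscillation of $v$, a
H\"older seminorm of $v$, and $\|\nabla v\|_{L^2}$ are at most $C_q\|h\|_{L^q}$.
\end{itemize}

Given a cone metric with area measure $\mu$, define the continuous function $w$
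by
\begin{equation}\label{E:w}
\bar\Delta w=\kappa-re^{u+\ell},\qquad\int e^{w+\ell}\,dA=1 .
\end{equation}
By (E), \emph{an $L^q$ bound on $e^{u+\ell}$, for any $q>1$, bounds $\sup|w|$}.
The \emph{potential} of $g$ is $f=w-u$. It is the only bounded solution of
$\Delta f=R-r$ on $\M^*$ for which
$$\nu=e^f\mu=e^{w+\ell}dA$$
is a probability measure. Here and below, $\Delta$ and $\nabla$ refer to $g$. We
put
$$H=\int f\,d\nu,\qquad D=\int|\nabla f|^2d\nu-r\int(f-H)^2d\nu .$$
Jensen's inequality gives $H\geq0$. The objects $f,\nu,H,D$ are natural under
isometries.

\begin{prop}\label{P:flow}
Every cone metric $g_0=e^{u_0+\ell}\bar g$ is the initial value of a unique
angle-preserving flow, defined for all $t\geq0$. For $0<t\leq T$,
\begin{equation}\label{E:bounds}
|u|\leq C,\qquad-\frac{r}{e^{rt}-1}\leq R\leq\frac{C}{t^2},
\end{equation}
where $C$ depends only on $T$ and on a bound for $|u_0|$, and the lower bound
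means $-1/t$ if $r=0$. If $r\leq0$, the bound on $u$ does not depend on $T$.
Moreover,
\begin{equation}\label{E:evol}
\partial_tw=r(f-H),\qquad
H(t_2)+\int_{t_1}^{t_2}D\,dt\leq H(t_1)\quad(t_1\leq t_2).
\end{equation}
\end{prop}

\begin{proof}
As in \cite{LZ17}, we smooth out the Dirac masses. Let
$\ell_\epsilon=e^{\epsilon\bar\Delta}\ell$ and
$u_{0,\epsilon}=e^{\epsilon\bar\Delta}u_0+c_\epsilon$, where $c_\epsilon$ gives
the metric $e^{u_{0,\epsilon}+\ell_\epsilon}\bar g$ area one. The functions
$\ell_\epsilon$ are uniformly bounded below, and $e^{\ell_\epsilon}$ is bounded
in $L^q$ by Jensen's inequality. As $\epsilon\to0$ we have $c_\epsilon\to0$, and
$\ell_\epsilon,u_{0,\epsilon}$ tend to $\ell,u_0$ smoothly on compact subsets of
$\M^*$.

Replace $\ell$ by $\ell_\epsilon$ in all the definitions above, \emph{define} $R$
by \eqref{E:curv}, and solve $\partial_tu=r-R$ with initial value
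$u_{0,\epsilon}$. This is a smooth parabolic equation on a closed surface, and it
preserves the area one. The true scalar curvature of $g$ is at least $R$, because
$-\bar\Delta\ell_\epsilon\geq4\pi\sum\beta_i$. Write $\Box=\partial_t-\Delta$. In
the next three paragraphs, the constants do not depend on $\epsilon$.

\medskip
\emph{The conformal factor.} Differentiating \eqref{E:curv} gives
$\Box R=R(R-r)$. The function $-r/(e^{rt}-1)$ solves the associated ODE and tends
to $-\infty$ as $t\to0^+$, so it is a lower bound for $R$. Following Hamilton
\cite{Ham88}, let $F$ solve $\Box F=rF$ with $F(0)=f(0)$. By \eqref{E:w}, $f(0)$
is bounded, so $|F|\leq Ce^{rt}$. Both $\Delta F$ and $R-r$ solve $\Box y=Ry$
with the same initial value, so they are equal. Thus
$\partial_tu=rF-\partial_tF$, that is,
$$u(t)=u(0)+F(0)-F(t)+r\int_0^tF\,ds .$$
This gives the bounds on $u$. The Krylov--Safonov and Schauder estimates then
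continue the solution for all time.

\medskip
\emph{The upper curvature bound.} Since the true curvature is at least $R$,
Bochner's formula gives
$$\Box|\nabla F|^2\leq r|\nabla F|^2-(\Delta F)^2 .$$
Also $\Box\Delta F=r\Delta F+(\Delta F)^2$ and $\Box F^2=2rF^2-2|\nabla F|^2$. On
$[0,T]$, the function $W=t^2(\Delta F+2|\nabla F|^2)+2TF^2$ therefore satisfies
$$\Box W\leq rW+2rTF^2+2t\Delta F-t^2(\Delta F)^2\leq rW+C .$$
Hence $t^2(R-r)\leq W\leq C$.

\medskip
\emph{The entropy.} We have $f=F-c(t)$ with $c=\ln\int e^Fd\mu$. Since
$\partial_t\mu=-(\Delta F)\mu$, we get $c'=r\int F\,d\nu=r(H+c)$. It follows that
$\Box f=r(f-H)$ and $\partial_tw=r(f-H)$, and then
$$H'=\int\big(\partial_tf+f\,\partial_tw\big)\,d\nu
=\int\Delta f\,d\nu+r\int(f-H)^2d\nu=-D .$$

\medskip
\emph{The limit.} By local parabolic estimates, along some sequence
$\epsilon\to0$ the solutions converge smoothly on compact subsets of
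$\M^*\times[0,\infty)$. The limit satisfies \eqref{E:flow} and \eqref{E:bounds}.
The densities $e^{u+\ell_\epsilon}$ are bounded in $L^q$, so they converge in
$L^{q'}$ for $1\leq q'<q$. Thus the limit has area one, and at each time $w$
converges uniformly, $f$ converges boundedly and locally smoothly on $\M^*$, and
$H$ and $\int(f-H)^2d\nu$ converge. Integrating the two identities in time, and
applying Fatou's lemma to $\int|\nabla f|^2d\nu$, we obtain \eqref{E:evol}.

\medskip
\emph{Uniqueness.} We use the usual energy argument for nonlinear diffusions.
Given two solutions $u,\tilde u$ with the same initial value on some time
interval, put $V=\int_0^te^{-rs}(u-\tilde u)\,ds$. The equation says that
$\partial_t(e^{-rt}e^{u+\ell})=e^{-rt}(\bar\Delta u-\kappa)$. Hence
$\bar\Delta V=e^{-rt}(e^u-e^{\tilde u})e^\ell$, on all of $\M$ by (E). The
Dirichlet integral $-\int V\bar\Delta V\,dA$ is nonnegative, vanishes at $t=0$,
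and has derivative
$$-2\int\partial_tV\,\bar\Delta V\,dA
=-2e^{-2rt}\int(u-\tilde u)(e^u-e^{\tilde u})e^\ell\,dA\leq0 .$$
So it vanishes identically, and $u=\tilde u$.
\end{proof}

\emph{Remark.} For $t>0$ the curvature is bounded, so by \eqref{E:curv} and (E)
the function $u(t)$ is H\"older continuous across the cone points. By uniqueness,
our flow is the normalization of the one that \cite{Ram13} takes from
\cite{MRS15}, for as long as the latter is defined.

\section{A monotone entropy}\label{S:entropy}

If $r\leq0$, then clearly $D\geq0$. In this section we prove the same for $r>0$.
In that case $\M$ is the Riemann sphere, and $n\leq3$ because
$\sum|\beta_i|<2$.

In a holomorphic coordinate where $g=e^\phi|dz|^2$, we write
$X_h=e^{-\phi}h_{\bar z}$ for a real function $h$. The field $X_h\partial_z$ does
not depend on the coordinate, and it is holomorphic exactly when the traceless
part of $\Hess h$ vanishes. The next proof is the duality argument behind
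H\"ormander's $L^2$ estimate. It requires no information on derivatives at the
cone points.

\begin{lema}\label{L:poincare}
Let $r>0$, let $g$ be a cone metric, and let $h$ be a bounded smooth function on
$\M^*$. Then
\begin{equation}\label{E:poincare}
r\int\Big(h-\int h\,d\nu\Big)^2d\nu\leq\int|\nabla h|^2d\nu .
\end{equation}
If equality holds, then $X_h$ is holomorphic on $\M^*$.
\end{lema}

\begin{proof}
We may assume that $\int h\,d\nu=0$ and that the right side is finite. Use a
stereographic coordinate $z=x+iy$ on $\Omega=\M^*\setminus\{\infty\}$. Then
$\nu=e^\psi dx\,dy$ with $\psi=\phi+f$, and the equation $\Delta f=R-r$ becomes
$-4\psi_{z\bar z}=re^\phi$. For a complex function
$\xi\in\mathcal C_c^\infty(\Omega)$, put $\dv\xi=e^{-\psi}(\xi e^\psi)_z$. Since
$(\dv\xi)_{\bar z}=\dv(\xi_{\bar z})+\psi_{z\bar z}\,\xi$, two integrations by
parts give
$$\int|\dv\xi|^2d\nu=\int|\xi_{\bar z}|^2d\nu+\frac r4\int|\xi|^2e^\phi d\nu .$$
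Using $|\nabla h|^2=4|X_h|^2e^\phi$ and
$\int h_z\xi\,d\nu=-\int h\dv\xi\,d\nu$, we deduce
\begin{multline}\label{E:square}
\int\Big|2X_h+\frac r2\xi\Big|^2e^\phi d\nu+r\int|\xi_{\bar z}|^2d\nu\\
=\int|\nabla h|^2d\nu-2r\operatorname{Re}\int h\dv\xi\,d\nu
+r\int|\dv\xi|^2d\nu .
\end{multline}

A function in $L^2(\nu)$ that is orthogonal to every $\dv\xi$ is holomorphic on
$\Omega$. It lies in $L^2(dA)$, because $\nu\geq c\,dA$, so it extends over the
punctures and is constant. Hence there are $\xi_k$ with $\dv\xi_k\to h$ in
$L^2(\nu)$. Along this sequence the right side of \eqref{E:square} tends to
$\int|\nabla h|^2d\nu-r\int h^2d\nu$, which is therefore nonnegative. If it is
zero, then $\xi_k\to-4X_h/r$ and $(\xi_k)_{\bar z}\to0$ locally in $L^2$. So
$X_h$ is holomorphic on $\Omega$, and by smoothness on $\M^*$.
\end{proof}

Thus $D\geq0$ for every sign of $r$, and $H$ is nonincreasing along the flow.

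\begin{lema}\label{L:upper}
Let $r>0$. There are constants $C_0$ and $B$ such that, for $t\geq1$,
$$\partial_tu\leq C_0,\qquad\partial_tf\geq r(f-B),\qquad f\leq B .$$
\end{lema}

\begin{proof}
By \eqref{E:bounds}, the first inequality holds with $C_0=r+r/(e^r-1)$. Since
$\partial_tf=r(f-H)-\partial_tu$, the second holds with $B=H(0)+C_0/r$. Suppose
that $f>B$ on an open set $U\subset\M^*$ at some time $t_0\geq1$. By the second
inequality, $f>B$ on $U$ at all later times, and so
$\partial_tw\geq r(B-H(0))=C_0$ there. Then $\nu(U)$ grows exponentially, which is
impossible for a probability measure.
\end{proof}

\section{Compactness of the flow}\label{S:compact}

In this section we bound the conformal factor for large time. If $r>0$, let
$\Gamma$ be the group of M\"obius transformations that fix every cone point. If
$r\leq0$, let $\Gamma$ be trivial. The group $\Gamma$ acts on cone metrics and on
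flows by pull-back.

We use Hersch's lemma \cite{Her70}: \emph{for every probability measure without
atoms on the unit sphere of $\mathbb R^3$, there is a M\"obius transformation that
pulls it back to a measure with barycenter $0$.}

\begin{prop}\label{P:compact}
Every sequence of times tending to $\infty$ has a subsequence $t_k$ for which
there are $\Phi_k\in\Gamma$ such that $\Phi_k^*g(t_k)=e^{u_k+\ell}\bar g$ with
$\sup_k\sup_{\M^*}|u_k|<\infty$.
\end{prop}

\begin{proof}
For $r\leq0$ this is part of Proposition \ref{P:flow}. Let $r>0$, and identify
$\M$ with the unit sphere. We pass to subsequences without further notice, and we
assume that $s_k=t_k-1\geq1$.

Choose M\"obius transformations $\Psi_k$ such that $\nu_k=\Psi_k^*\nu(s_k)$ has
barycenter $0$. Write $\Psi_k^*g(s_k)=e^{\phi_k}\bar g$. Let $\mu_k$, $R_k$ and
$p_i^k=\Psi_k^{-1}(p_i)$ be the area measure, the curvature and the cone points
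of this metric. By \eqref{E:curv} and (E),
$$(\bar R-\bar\Delta\phi_k)\,dA=4\pi\sigma_k,\qquad
\sigma_k=\frac{1}{4\pi}R_k\,\mu_k+\sum|\beta_i|\,\delta_{p_i^k},$$
and $\sigma_k$ has total mass $2$. Consider the Green function
$G(x,y)=-2\ln\frac{|x-y|}{2}\geq0$, and write $G\sigma=\int G(\cdot,y)\,d\sigma(y)$.
Then
$$\phi_k=c_k+G\sigma_k\leq c_k+G\sigma_k^+$$
for some constants $c_k$. Since $\int\phi_k\,dA\leq\ln\int e^{\phi_k}dA=0$, we
have $c_k\leq0$.

By \eqref{E:bounds}, the mass of $\sigma_k^-$ tends to $0$. We may thus assume
that $\sigma_k^+$ converges weakly to a nonnegative measure $\sigma$ of mass $2$,
that $\nu_k$ converges weakly to $\nu_\infty$, and that $p_i^k\to p_i^\infty$. The
set
$$Z=\{x:\sigma(\{x\})\geq1\}$$
has at most two points.

\medskip
\emph{Step 1. Each point outside $Z$ has a neighbourhood on which
$e^{\phi_k-c_k}$ is bounded in $L^q$ for some $q>1$.}

This is the estimate of Brezis and Merle \cite{BM91}. Take a closed disc $U$
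about the point, and $m<1$, such that $\sigma_k^+(U)\leq m$ for large $k$. On a
smaller concentric disc, the part of $\sigma_k^+$ outside $U$ contributes a
bounded amount to $G\sigma_k^+$. If $\sigma_k^+(U)>0$, Jensen's inequality gives
$$\exp\int_UG(x,y)\,d\sigma_k^+(y)\leq
\int_U\Big(\frac{2}{|x-y|}\Big)^{2m}\frac{d\sigma_k^+(y)}{\sigma_k^+(U)} .$$
The right side is bounded in $L^q$ whenever $qm<1$.

\medskip
\emph{Step 2. The constants $c_k$ are bounded.}

Suppose that $c_k\to-\infty$. By Step 1, $\mu_k$ tends to $0$ on compact sets
disjoint from $Z$. So does $\nu_k$, since $\nu_k\leq e^B\mu_k$ by Lemma
\ref{L:upper}. Hence $\nu_\infty$ is a probability measure on at most two points,
with barycenter $0$. This forces $\nu_\infty=\frac12(\delta_p+\delta_{-p})$ for
some $p$.

Now let $h$ be any smooth function on the sphere. By \eqref{E:poincare}, the
bound $f\leq B$, and the conformal invariance of the Dirichlet integral,
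$$r\int\Big(h-\int h\,d\nu_k\Big)^2d\nu_k\leq e^B\int|dh|_{\bar g}^2\,dA .$$
In the limit,
$$\frac r4\big(h(p)-h(-p)\big)^2\leq e^B\int|dh|_{\bar g}^2\,dA .$$
This is false: a logarithmic cutoff function equals $1$ at $p$, vanishes at $-p$,
and has arbitrarily small Dirichlet integral.

\medskip
\emph{Step 3. There are $\Phi_k\in\Gamma$ such that the densities of
$\Phi_k^*g(s_k)$ with respect to $\bar g$ are bounded in $L^q$ for some $q>1$.}

We may assume that $c_k\to c$. The map $y\mapsto G(\cdot,y)$ is continuous into
$L^1$, so $\phi_k\to c+G\sigma$ in $L^1$, and along a subsequence almost
everywhere. By Fatou's lemma, $e^{G\sigma}$ is integrable. If $p\in Z$, then
$e^{G\sigma(x)}\geq4|x-p|^{-2}$, which is not integrable. So $Z$ is empty, and by
Step 1 the functions $e^{\phi_k}$ are bounded in $L^q(\M)$ for some $q>1$.

The points $p_i^\infty$ are distinct, because
$\sigma\geq\sum|\beta_i|\delta_{p_i^\infty}$ and $|\beta_i|+|\beta_j|\geq1$. As
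$n\leq3$, there are M\"obius transformations $\Theta_k$, converging in the
M\"obius group, with $\Theta_k(p_i)=p_i^k$. We take $\Phi_k=\Psi_k\circ\Theta_k$.

\medskip
\emph{Step 4. The conformal factor is bounded one unit of time later.}

Consider the flows $\Phi_k^*g(s_k+t)$ for $0\leq t\leq1$, with their functions
$u,w,f$, to which Lemma \ref{L:upper} applies. Since $\partial_tu\leq C_0$, the
$L^q$ bound of Step 3 persists on $[0,1]$. By \eqref{E:w}, $|w|\leq C$ there,
with $C$ independent of $k$. The function $e^{-rt}(B-f)$ is nonnegative and
nonincreasing in $t$, and $\partial_tw=r(f-H)\leq rf$. Therefore, at every point
of $\M^*$,
$$0\leq e^{-r}\big(B-f(1)\big)\leq\int_0^1(B-f)\,dt
\leq B-\frac{w(1)-w(0)}{r}\leq B+\frac{2C}{r} .$$
Hence $u_k=w(1)-f(1)$ is bounded independently of $k$.
\end{proof}

\section{Closed solitons on cone surfaces}\label{S:solitons}

In this section we determine the cone metrics with $D=0$. The result is known:
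see \cite{Ham88,Ram13} for the solitons and \cite{Tro89,LT92} for constant
curvature. We give a direct proof, which starts from the symmetry argument of
\cite{CLT06}.

\begin{lema}\label{L:symmetry}
Let $r>0$ and let $g$ be a cone metric. Let $h$ be nonconstant, continuous on
$\M$ and smooth on $\M^*$, with finite Dirichlet integral and with $X_h$
holomorphic on $\M^*$. Then $n\leq2$, and there is a stereographic coordinate
$z=e^{s+i\theta}$ with $\Sigma\subset\{0,\infty\}$ in which
$$g=e^{\phi(s)}(ds^2+d\theta^2),\qquad h=h(s),\qquad h'=c\,e^\phi$$
for a constant $c$.
\end{lema}

\begin{proof}
In a coordinate centered at $p_i$, the integrand of the Dirichlet integral is
$4|X_h|^2e^{2\phi}$, and $e^{2\phi}$ is comparable to $|z|^{4\beta_i}\geq|z|^{-2}$.
So $X_h$ extends holomorphically to $p_i$ and vanishes there. It also vanishes at
a maximum and at a minimum of $h$. A nonzero holomorphic vector field on the
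sphere has at most two zeros. Placing them at $0$ and $\infty$, we find that the
field is a constant multiple of $z\partial_z$. If $g=e^\phi(ds^2+d\theta^2)$,
this means that $h_s=c\,e^\phi$ and $h_\theta=\tilde c\,e^\phi$ for real
constants $c,\tilde c$. Integration over a circle gives $\tilde c=0$. Then
$c\neq0$, and both $h$ and $\phi$ depend only on $s$.
\end{proof}

\begin{prop}\label{P:solitons}
Up to the action of $\Gamma$, there is at most one cone metric with $u$
continuous on $\M$ and $D=0$. It is a teardrop or football soliton if $\M$ is a
sphere with one cone point, or with two of different angles. Otherwise it has
constant curvature $R=r$.
\end{prop}

\begin{proof}
If $r\leq0$, then $D=0$ forces $f$ to be constant, so $R=r$. Two such metrics
satisfy $\bar\Delta(u-\tilde u)=-r(e^u-e^{\tilde u})e^\ell$. Multiplying by
$u-\tilde u$ and integrating, as (E) allows, we see that $u-\tilde u$ is
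constant. The constant is zero because the areas agree.

Let $r>0$. By Lemma \ref{L:poincare}, $X_f$ is holomorphic. Equivalently,
$\Ric+\Hess(-f)=\frac r2g$, so $g$ is a gradient shrinking soliton. If $f$ is not
constant, Lemma \ref{L:symmetry} applies with $h=f$.

\medskip
Suppose that $f$ is constant, so that $R=r$. We use the classical Schwarzian
argument. Let $g=e^\phi|dz|^2$ and $\tilde g=e^{\tilde\phi}|dz|^2$ be two cone
metrics of curvature $r$, and let $v=\phi-\tilde\phi=u-\tilde u$. The equation
$-4\phi_{z\bar z}=re^\phi$ makes $S=\phi_{zz}-\frac12\phi_z^2$ holomorphic, and
likewise $\tilde S$. The difference
$$(S-\tilde S)\,dz^2=\big(v_{zz}-\phi_zv_z+\tfrac12v_z^2\big)\,dz^2$$
is a holomorphic quadratic differential on $\M^*$.

Center $z$ at a cone point $p_i$. As $\epsilon\to0$, the functions
$u(\epsilon z)$ tend uniformly to $u(p_i)$ on the annulus $\frac12<|z|<2$. Their
Laplacians are $\epsilon^{2+2\beta_i}$ times functions of $z$ and $u(\epsilon z)$
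with uniformly bounded derivatives. By interior estimates the convergence is
$\mathcal C^2$ near $|z|=1$. Hence $zu_z$ and $z^2u_{zz}$ tend to $0$ at $p_i$,
and the same holds for $\tilde u$. It follows that $z^2(S-\tilde S)\to0$. So the
differential has at most three poles on the sphere, all simple, and it vanishes.

Now $y=e^{-\phi/2}$ and $\tilde y=e^{-\tilde\phi/2}$ both solve
$y_{zz}=-\frac12Sy$. For $h=\tilde y/y=e^{v/2}$ this gives
$(e^{-\phi}h_z)_z=0$, so $X_h$ is holomorphic. By (E), $h$ is continuous and has
finite Dirichlet integral. If $n=3$, Lemma \ref{L:symmetry} shows that $h$ is
constant, and so $g=\tilde g$. This settles the case $n=3$. If $n\leq2$, place
$\Sigma$ in $\{0,\infty\}$ and let $\tilde g$ be the pull-back of $g$ by
$z\mapsto2z$. A metric of finite area is not invariant under this map, so $h$ is
not constant, and Lemma \ref{L:symmetry} shows that $g$ is rotationally
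symmetric.

\medskip
In all the remaining cases, then, $g=e^{\phi(s)}(ds^2+d\theta^2)$ and
$f'=c\,e^\phi$, with $c$ possibly zero. Let $2\pi a$ and $2\pi b$ be the angles
at $s=-\infty$ and $s=+\infty$, a smooth point having angle $2\pi$. The function
$\psi=\phi+f$ satisfies $\psi''=-re^\phi$. It equals $2as+O(1)$ at the first end
and $-2bs+O(1)$ at the second. So $x=\psi'$ decreases from $2a$ to $-2b$, and
$f=\lambda x+\mathrm{const}$ with $\lambda=-c/r$. Integrate
$(e^\psi)'=-\frac1r\,x\,e^fx'$, using that $e^\psi$ vanishes at both ends. The
result is
$$\int_{-2b}^{2a}ye^{\lambda y}\,dy=0,\qquad
-x'=re^\phi=e^{-\lambda x}\int_x^{2a}ye^{\lambda y}\,dy .$$
The first integral is strictly increasing in $\lambda$. So it determines
$\lambda$, and $\lambda=0$ exactly when $a=b$. The second equation then
determines $x(s)$ and $\phi(s)$ up to a translation of $s$, which is a dilation
of $z$. Thus $g$ is unique up to $\Gamma$. It has constant curvature if $a=b$,
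and it is the teardrop or football soliton if $a\neq b$.
\end{proof}

\section{Uniformization}\label{S:unif}

We can now prove the Main Theorem. We say that cone metrics \emph{converge} if
their functions $u$ converge uniformly on $\M$ and smoothly on compact subsets of
$\M^*$. This topology is given by a distance $d$. By \eqref{E:w}, the potentials
then converge in the same sense, so $D$ is lower semicontinuous by Fatou's lemma.

\begin{proof}[Proof (of the Main Theorem)]
Existence and uniqueness were proved in Proposition \ref{P:flow}. Let
$t_k\to\infty$. Apply Proposition \ref{P:compact} at the times $t_k-1$, pass to
the subsequence that it provides, and put
$$g_k(t)=\Phi_k^*g(t_k-1+t),\qquad0\leq t\leq2 .$$
The initial conformal factors are uniformly bounded. By uniqueness and
\eqref{E:bounds}, the functions $u_k$ and the curvatures of these flows are
uniformly bounded for $t\in[\frac12,2]$. So the $u_k$ are uniformly Lipschitz in
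time and, by \eqref{E:curv} and (E), uniformly H\"older in space. By the
Arzel\`a--Ascoli theorem and interior parabolic estimates, a subsequence
converges uniformly on $\M\times[\frac12,2]$ and smoothly on compact subsets of
$\M^*\times(\frac12,2)$. Let $g_*(t)$ be the limit.

Since $H$ is nonnegative and nonincreasing, \eqref{E:evol} gives
$$\int_{1/2}^2D(g_k(t))\,dt\leq H(t_k-\tfrac12)-H(t_k+1)\longrightarrow0 .$$
As $D$ is nonnegative and lower semicontinuous, $D(g_*(t))=0$ for almost every
$t$, and then for every $t\in(\frac12,2)$. In particular, $\Phi_k^*g(t_k)$
converges to a metric $g_*(1)$ with $u$ continuous and $D=0$.

Fix one such limit $g_\infty$. By Proposition \ref{P:solitons}, it is of the
stated type, and every other such limit lies in its $\Gamma$-orbit. Since the
sequence $t_k$ was arbitrary,
$$\inf_{\Phi\in\Gamma}d\big(\Phi^*g(t),g_\infty\big)\longrightarrow0
\qquad\text{as }t\to\infty .$$
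We choose $\Phi_t$ within $1/t$ of realizing the infimum. The group $\Gamma$ is
trivial unless $\M$ is a sphere with $n\leq2$. This proves the theorem for
orientable surfaces.

\medskip
If $\M$ is not orientable, we work on its orientable double cover. By uniqueness,
the flow is invariant under the deck involution, and for $r\leq0$ the limit
descends to $\M$. For $r>0$ the cover is a sphere, and we may take the involution
to be the antipodal map. The cover has either no cone points, or two antipodal
ones of equal angle. In both cases there is a metric $g_\infty$ with $R=r$ that is
invariant under the antipodal map: $\bar g$ in the first case, and in the second
the metric of Section \ref{S:solitons} with $\lambda=0$ and $x(0)=0$. The measures
$\nu(t)$ already have barycenter $0$, so in Proposition \ref{P:compact} we can
take $\Psi_k=\Theta_k=\mathrm{id}$. Every sequence $g(t_k)$ with $t_k\to\infty$
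therefore has a subsequence converging to an invariant metric in the
$\Gamma$-orbit of $g_\infty$. By polar decomposition, this metric is the
pull-back of $g_\infty$ by a dilation along some axis, which passes through the
cone points if there are any. By invariance, it gives equal areas to the two
hemispheres centered on that axis, so the dilation is trivial. Hence
$g(t)\to g_\infty$, and the limit descends to a spherical metric on $\M$.
\end{proof}

\emph{Remark.} The bound $\alpha_i\leq\pi$ was used only for $r>0$. It gives
$n\leq3$, it keeps the cone points apart in Step 3 of Proposition
\ref{P:compact}, and it makes $X_h$ vanish at them in Lemma \ref{L:symmetry}. For
larger angles the cone points can merge in the limit \cite{PSSW20}.

\end{document}
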